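# Short proofs of the Baake–Grimm scaling theorems for diffraction near the origin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baake and Grimm showed that the integrated diffraction intensity of a Fibonacci model set with window length in $\mathbb Z[\tau]$ satisfies $Z(k)\asymp k^4$. We prove this in a few lines by comparing $Z$, term by term, with a function that obeys $G(\tau k)=\tau^4G(k)$ exactly. We also prove the other theorem of their paper, on the Thue–Morse measure, by an elementary induction under $k\mapsto k/2$. Both arguments give more than the original statements. In particular, we determine the exponent in the Thue–Morse prefactor, which Baake and Grimm left open.

## 1. Statements and previous work

The paper [1] contains two theorems, numbered 3.2 and 5.2 in the arXiv version. We prove both at full strength, as Theorems A and B.

Throughout, $\operatorname{sinc}u=(\sin u)/u$, and $f\asymp g$ means that $f/g$ lies between two positive constants.

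### Fibonacci model sets

Let $\tau=(1+\sqrt5)/2$, and let $x\mapsto x^\star$ be the automorphism of $\mathbb Q(\sqrt5)$ that sends $\sqrt5$ to $-\sqrt5$. Thus $\tau^\star=1-\tau=-1/\tau$. For an interval $W$ of length $s>0$, consider the model set
$$\Lambda=\{x\in\mathbb Z[\tau]:x^\star\in W\}.$$
Its diffraction measure is the positive, locally finite measure
$$
\widehat\gamma=\sum_{\kappa\in M}I(\kappa)\,\delta_\kappa,
\qquad M=\frac{\mathbb Z[\tau]}{\sqrt5},
\qquad I(\kappa)=\frac{s^2}{5}\operatorname{sinc}^2(\pi s\kappa^\star).
\tag{1}
$$
This is the standard diffraction formula for model sets; see [7] and [2, Thm. 9.4 and Sec. 9.4.1]. It holds for every real $s>0$, whatever the position of $W$ and whichever endpoints it contains. It is also the starting point of [1], and it is the only result we quote in proving Theorem A.

Put $Z(k)=\widehat\gamma\bigl((0,k]\bigr)$.

**Theorem A** ([1, Thm. 3.2]). *If $s\in\mathbb Z[\tau]$, then $Z(k)\asymp k^4$ as $k\searrow0$.*

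### The Thue–Morse measure

The Thue–Morse measure $\mu$ on $\mathbb R$ is defined as the vague limit of the measures $f_n(x)\,dx$, where
$$f_n(x)=\prod_{\ell=0}^{n-1}\bigl(1-\cos(2^{\ell+1}\pi x)\bigr);$$
see [2, Sec. 10.1]. Like the $f_n$, it is $1$-periodic, is symmetric under $x\mapsto1-x$, and has mass $1$ per period. Put
$$
F(k)=\mu\bigl([0,k]\bigr),\qquad
E(k)=k^{\alpha}\exp\Bigl(-\frac{(\log k)^2}{\log2}\Bigr),\qquad
\alpha=-\frac{\log(\pi^2/2)}{\log 2}.
$$

**Theorem B.** *For all $0<k\le1$,*
$$\tfrac18\,k^2E(k)\le F(k)\le E(k).$$

Theorem 5.2 of [1] is this statement for small $k$, with unspecified constants in place of $\frac18$ and $1$.

### Previous proofs

The exponent $4$ is implicit in work of Godrèche and Luck [6]. It was derived from the peak intensities by Oğuz, Socolar, Steinhardt and Torquato [9]. The proof of Baake and Grimm [1], presented again in [3, Sec. 7], has three stages:

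1. Expand $I(\kappa/\tau^\ell)$ as $\ell\to\infty$ for fixed $\kappa$, using Binet's formula and Taylor's theorem.
2. Sum along each geometric sequence of peaks.
3. Sum over the infinitely many sequences. This requires control of the expansion uniformly in $\kappa$, on a set where $\kappa^\star$ is unbounded.

A second route in [1, Sec. 3.2] uses Lyapunov exponents of a matrix cocycle and needs the same summation. The general theory of Björklund and Hartnick [5] gives $O(k^2)$ for these sets. They quote [1] for the exponent $4$, from which they deduce number rigidity of the Fibonacci process.

For the Thue–Morse measure, the leading term goes back to [6]. The proof in [1] bounds $F(2^{-n})$ by values of $f_n$, using monotonicity, convexity and Jensen's inequality. It then finds the asymptotics of those values and passes to general $k$ by monotonicity of $F$. That last step is delicate: since $E(k/2)/E(k)\asymp k^2$, monotonicity alone loses up to a factor of order $k^{-2}$ in each bound. Baake, Coons, Evans and Gohlke [4] later extended the super-polynomial decay, in the form $\log F(k)\asymp-(\log k)^2$, to a class of $g$-measures.

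### What is new

For Theorem A, the cancellation obtained by reducing the argument of the sine modulo $\pi$ is the one exploited in [9] and [1]. We express it as the integrality of a trace, a standard fact about $\mathbb Q(\sqrt5)$. The new step is to compare the whole sum $Z$ with an exactly self-similar sum $G$. This replaces all three stages above. No expansion is made, no series is summed, and no question of uniformity arises.

For Theorem B, we start from the classical functional equation of $\mu$, which is its $g$-measure property in the sense of Keane [8]; see also [2, Sec. 10.1]. The new step is to observe that $E$ solves the linearised equation exactly, so that both bounds propagate from $k$ to $k/2$. This removes the convexity argument, the asymptotics of $f_n$ and the interpolation.

Sections 2 and 3 contain the complete proofs. Section 4 records refinements that are not needed for them.

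## 2. Proof of Theorem A

Every $x=(m+n\tau)/\sqrt5\in M$ satisfies $x+x^\star=n\in\mathbb Z$. For $\kappa\in M$ we may take $x=s^\star\kappa$, because $s^\star\in\mathbb Z[\tau]$. Hence $s^\star\kappa+s\kappa^\star$ is an integer. For $\kappa\ne0$, formula (1) therefore becomes
$$
I(\kappa)=\frac{\sin^2(\pi s\kappa^\star)}{5(\pi\kappa^\star)^2}
=\frac{\sin^2(\pi s^\star\kappa)}{5(\pi\kappa^\star)^2}
=\frac{(s^\star)^2}{5}\,\operatorname{sinc}^2(\pi s^\star\kappa)\,
\Bigl(\frac{\kappa}{\kappa^\star}\Bigr)^2 .
\tag{2}
$$
Since $s\neq0$, we have $s^\star\ne0$. For $0<\kappa\le a:=1/(2|s^\star|)$, the factor $\operatorname{sinc}^2(\pi s^\star\kappa)$ lies in $[4/\pi^2,1]$. So, on $(0,a]$,
$$
Z(k)\asymp G(k):=\sum_{\kappa\in M,\ 0<\kappa\le k}\Bigl(\frac{\kappa}{\kappa^\star}\Bigr)^2 .
$$
The number $G(a)$ is finite because $Z(a)$ is, and positive because $M$ is dense in $\mathbb R$.

Multiplication by the unit $\tau$ permutes $M$ and multiplies $(\kappa/\kappa^\star)^2$ by $(\tau/\tau^\star)^2=\tau^4$. Thus
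$$G(\tau k)=\tau^4\,G(k)\qquad(k>0).$$
It follows that $G(k)/k^4$ takes all its values on $[a/\tau,a]$. There, since $G$ is nondecreasing,
$$
\tau^{-4}\,\frac{G(a)}{a^4}\le\frac{G(k)}{k^4}\le\tau^{4}\,\frac{G(a)}{a^4}.
\tag{3}
$$
Hence $Z(k)\asymp G(k)\asymp k^4$ on $(0,a]$. ∎

## 3. Proof of Theorem B

**Two halving identities.** We have $f_{n+1}(x/2)=2\sin^2(\pi x/2)f_n(x)$. For $\varphi\in C_c(\mathbb R)$, this gives
$$\int\varphi(2y)f_{n+1}(y)\,dy=\int\varphi(x)\sin^2(\pi x/2)f_n(x)\,dx.$$
Letting $n\to\infty$, we obtain an identity of measures: for every Borel set $A$,
$$
\mu(A/2)=\int_A\sin^2(\pi x/2)\,d\mu(x).
\tag{4}
$$
The choice $A=\{0\}$ shows that $\mu$ has no atom at $0$, and hence none at $1$. The choice $A=\{1\}$ then shows that it has none at $\frac12$. So $F(1)=1$ and, by symmetry, $\mu\bigl((\frac12,1]\bigr)=\frac12$.

The definition of $E$ reads $E(2^{-t})=(\pi^2/2)^t\,2^{-t^2}$. Therefore
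$$
E(k/2)=(\pi k/2)^2E(k).
\tag{5}
$$
Taking $0\le t\le1$ shows that $E(k)\ge1$ and $k^2E(k)\le\pi^2/8<\frac43$ for $k\in[\frac12,1]$.

**Upper bound.** On $[\frac12,1]$ we have $F\le1\le E$. By (4),
$$F(k/2)\le(\pi k/2)^2F(k).$$
In view of (5), the inequality $F\le E$ passes from $k$ to $k/2$. It therefore holds on $(0,1]$.

**Lower bound.** It suffices to show that
$$R(k):=\frac{\mu\bigl((k/2,k]\bigr)}{k^2E(k)}\ge\frac18\qquad(0<k\le1).$$
First let $k\in[\frac12,1]$. Since $\sin^2(\pi x/2)\ge\frac12$ on $A=(k,1]$, identity (4) gives
$$
\mu\bigl((\tfrac k2,k]\bigr)
=\mu\bigl((\tfrac k2,\tfrac12]\bigr)+\mu\bigl((\tfrac12,k]\bigr)
\ge\tfrac12\mu\bigl((k,1]\bigr)+\mu\bigl((\tfrac12,k]\bigr)\ge\tfrac14 .
$$
So $R\ge\frac3{16}$ on $[\frac12,1]$.

Now halve any $k\in(0,1]$. By (4), the numerator of $R$ is multiplied by at least $\sin^2(\pi k/4)$. By (5), the denominator is multiplied by exactly $(\pi k/4)^2$. Using $\operatorname{sinc}^2u\ge1-u^2/3$, we get
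$$
R(k/2)\ge\operatorname{sinc}^2(\pi k/4)\,R(k)\ge(1-k^2/4)\,R(k).
\tag{6}
$$
Every point of $(0,1]$ is reached from $[\frac12,1]$ by repeated halving. Hence, on $(0,1]$,
$$
R\ \ge\ \frac3{16}\prod_{j\ge1}(1-4^{-j})\ \ge\ \frac3{16}\Bigl(1-\sum_{j\ge1}4^{-j}\Bigr)=\frac18 .
$$
This proves the lower bound. ∎

## 4. Refinements

### The Fibonacci profile

**Corollary 1.** *The function $\Phi(k)=G(k)/(5k^4)$ is independent of $s$, satisfies $\Phi(\tau k)=\Phi(k)$, and is not constant. For every positive $s\in\mathbb Z[\tau]$,*
$$Z(k)=(s^\star)^2\,k^4\,\Phi(k)\,\bigl(1+O((s^\star k)^2)\bigr),$$
*with an absolute implied constant. In particular, $Z(k)/k^4$ has no limit as $k\searrow0$. Moreover,*
$$\tfrac14(s^\star)^2k^4\le Z(k)\le150\,(s^\star)^2k^4
\qquad\text{for }0<k\le\frac1{2|s^\star|}.$$

*Proof.* The asymptotic formula follows from (2) and $1-u^2/3\le\operatorname{sinc}^2u\le1$. The function $\Phi$ jumps at each positive element of $M$, so it is not constant. Along the sequence $k=k_0/\tau^n$, the ratio $Z(k)/k^4$ tends to $(s^\star)^2\Phi(k_0)$, which depends on $k_0$.

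For the explicit constants, fix $n\in\mathbb Z$. The elements of $M$ with $\kappa+\kappa^\star=n$ form an arithmetic progression of step $1/\sqrt5$. Exactly one of them, say $\kappa_n$, lies in $(0,1/\sqrt5\,]$. We have $(\kappa_0/\kappa_0^\star)^2=1$. For $n\ne0$, we have $\kappa_n<\frac12$ and $|\kappa_n^\star|=|n-\kappa_n|\ge|n|/2$. Hence
$$1\le G(1/\sqrt5)\le1+\sum_{n\ne0}n^{-2}=1+\pi^2/3 .$$
Inequality (3) holds with any positive number in place of $a$. With $1/\sqrt5$, it gives
$$5\tau^{-4}\le\Phi\le5\tau^4(1+\pi^2/3)<150.$$
The bounds on $Z$ now follow from (2), since $(4/\pi^2)\cdot5\tau^{-4}>\frac14$. ∎

The last computation also verifies directly that $G$ is finite, without using the local finiteness of $\widehat\gamma$.

**Remark.** Let $\lambda=(p+\sqrt{p^2+4})/2$ with $p\in\mathbb N$. Formula (1) and Section 2 hold word for word with $\tau$ and $5$ replaced by $\lambda$ and $p^2+4$. So $Z(k)\asymp k^4$ for all the corresponding model sets with window length in $\mathbb Z[\lambda]$; compare [1, Cor. 3.5].

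### The Thue–Morse prefactor

Theorem B leaves the power of $k$ in the prefactor between $\alpha$ and $\alpha+2$. On numerical evidence, Baake and Grimm suggested a value near $\alpha+\frac12$ and asked for further analysis [1, Sec. 5.1]. Asymptotically, the value is $\alpha$.

**Corollary 2.** *For every $\varepsilon>0$ there is a $c_\varepsilon>0$ such that $F(k)\ge c_\varepsilon k^\varepsilon E(k)$ on $(0,1]$. Consequently,*
$$F(k)=k^{\alpha+o(1)}\exp\Bigl(-\frac{(\log k)^2}{\log2}\Bigr)\qquad(k\searrow0).$$

*Proof.* Here, and only here, we use the classical fact that $F$ is continuous and strictly increasing [2, Sec. 10.1]. Put $\theta=2^{-\varepsilon/2}$ and
$$R_\varepsilon(k)=\frac{\mu\bigl((\theta k,k]\bigr)}{k^\varepsilon E(k)}.$$
This function is continuous and positive, so it has a positive minimum on $[\frac12,1]$.

Halving $k\in(0,1]$ multiplies the numerator by at least $\sin^2(\pi\theta k/2)$ and the denominator by exactly $(\pi\theta k/2)^2$. As in (6),
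$$R_\varepsilon(k/2)\ge\operatorname{sinc}^2(\pi\theta k/2)\,R_\varepsilon(k).$$
Since $\operatorname{sinc}$ decreases on $[0,\pi/2]$ and $\prod_{j\ge1}\operatorname{sinc}^2(\pi/2^j)>0$, the function $R_\varepsilon$ is bounded below on $(0,1]$ by a positive constant. This proves the first claim. The second follows from it and from $F\le E$. ∎
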